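\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newenvironment{proof}{\noindent{\it Proof.~~}}{\ \rule{1mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Triangles and the critical theory of difference systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the critical pair theory modulo a prime to systems in any number of unknowns. Let $w_1,\dots,w_n$ be positive integers with sum $p-\kappa\le p$, and forbid $w_i+w_j-1$ values for each difference $x_i-x_j$. There remain at least $p(\kappa+1)\cdots(\kappa+n-1)$ solutions.

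Our main result, the Triangle Theorem, states that the excess over this bound controls the excess of every subsystem in three unknowns, provided that $\max w_i\le\kappa+2$.

In this range, for weights at least $2$, we deduce that the only critical systems are those expressing that $n$ arithmetic progressions with a common difference are disjoint. We also determine the critical systems in compact connected abelian groups, in the corresponding range, and prove stability with the best possible exponent.
\end{abstract}

\section{Introduction}

Let $p$ be a prime and put $\F=\mathbb Z/p\mathbb Z$. For $A,B\subset\F$, let $r(x)$ be the number of representations $x=a+b$ with $a\in A$ and $b\in B$. The counting form of the Cauchy--Davenport Theorem is the following.

\begin{known}[Pollard \cite{pollard}]\label{pollard}
If $1\le t\le\min(|A|,|B|)$, then
$$\sum_{x\in\F}\min(r(x),t)\ge t\min(p,|A|+|B|-t).$$
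\end{known}

The critical pair theory describes the cases of equality in such bounds. Vosper \cite{vosper} did this for $t=1$, and Nazarewicz, O'Brien, O'Neill and Staples \cite{noos} for all $t$. Kemperman \cite{kemperman} treated sumsets in arbitrary abelian groups, and Hamidoune \cite{hamidoune} rederived his theory from hyper-atoms. For compact connected abelian groups, the equality and stability theorems are due to Kneser \cite{kneser}, Tao \cite{tao}, and Christ and Iliopoulou \cite{ci}.

All these results concern the single equation $a+b=c$, that is, the three differences between three points. We consider here the $\binom n2$ differences between $n$ points.

Let $w=(w_1,\dots,w_n)$ be positive integers. Put $\sigma=\sum w_i$ and $\kappa=p-\sigma$, and assume that $\kappa\ge0$. A {\em $w$--system} is a family $\cF=(F_{ij})_{i\ne j}$ of subsets of $\F$ with
$$F_{ji}=-F_{ij},\qquad |F_{ij}|=w_i+w_j-1.$$
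A {\em solution} is an $x\in\F^n$ such that $x_i-x_j\notin F_{ij}$ for all $i\ne j$. We write $\nu(\cF)$ for the number of solutions with $x_1=0$.

Let $B_1,\dots,B_n$ be arithmetic progressions with a common difference and $|B_i|=w_i$. The sets $F_{ij}=B_j-B_i$ form a {\em block system}. Its solutions are the $x$ for which the blocks $x_i+B_i$ are pairwise disjoint. Choosing the cyclic order of the blocks and then the gaps between them gives $\nu=(n-1)!\binom{\kappa+n-1}{n-1}$. We therefore define the {\em excess} of a $w$--system by
$$\eps(\cF)=\nu(\cF)-\prod_{j=1}^{n-1}(\kappa+j).$$
The system is {\em critical} if its excess is zero. For a set $T$ of three indices, the {\em triangle} $\cF_T$ is the system $(F_{ij})_{i,j\in T}$, with weights $(w_i)_{i\in T}$.

In Section 3, we express the excess as the dimension of a vector space. In particular, it is nonnegative. In Section 5, we prove the Triangle Theorem:

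\medskip
{\em Let $n\ge4$ and put $m=\max_{l\notin T}w_l$. If $m\le\kappa+2$, then}
$$\eps(\cF)\ \ge\ \eps(\cF_T)\prod_{j=1}^{n-3}(\kappa+2-m+j).$$

Thus an inverse theorem for one equation yields an inverse theorem for the whole system. In Section 6, we obtain the following consequences for $n\ge4$.
\begin{itemize}
\item If $2\le w_i\le\kappa+2$ for all $i$, the critical systems are exactly the block systems.
\item If $(n+1)(k+1)\le p+2$, the $k$th power of the cycle is, up to isomorphism, the only $2k$--regular Cayley graph on $\F$ with the fewest independent sets of size $n$.
\item In a compact connected abelian group, in the corresponding range, a system of excess $\eps$ is within $O(\sqrt\eps)$ of the inverse image of a block system on the circle.
\end{itemize}

The existence of one solution already follows by the polynomial method from a constant term identity of Bressoud and Goulden \cite{bg}. Karasev and Petrov \cite{kp} use Dyson's identity in this way to pack translates. The count for block systems is the discrete form of Tonks' formula for hard rods \cite{tonks}. The tools of Section 3 are also known. The determinant is that of Dixon and Anderson \cite{anderson}, its entries define the derivations studied by Feigin, Wang and Yoshinaga \cite{fwy}, and the use of the Frobenius derivation to count points is close to \cite{yoshinaga}. The contribution of this paper is the comparison with triangles and the resulting inverse theory.

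Our hypothesis says, up to two points, that there is room for one more block. We do not classify the critical systems when there is less room. For Cayley graphs this leaves out at most one $n$ with $n(k+1)\le p$, namely the largest. Nor do we classify the systems without solutions when $\sigma=p+1$, or address the $3k-4$ problem for pairs discussed in \cite{grynkiewicz}.

\section{Terminology and preliminaries}

We put $\T=\mathbb R/\mathbb Z$. The letter $G$ denotes a nonzero compact connected abelian group, with Haar probability measure $\mu$. A {\em character} is a continuous homomorphism $G\to\T$. A nonzero character is onto, and hence preserves measure.

We use two inverse theorems for one equation, in the following special cases.

\begin{known}[\cite{noos}]\label{noos}
Suppose that $2\le t\le\min(|A|,|B|)-2$ and $|A|+|B|<p+t$. If equality holds in Theorem \ref{pollard}, then $A$ and $B$ are arithmetic progressions with a common difference.
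\end{known}

\begin{known}[Christ and Iliopoulou \cite{ci}]\label{ci}
Let $f_1,f_2,f_3\in(0,1)$ satisfy the strict triangle inequalities and $f_1+f_2+f_3<2$. There is a constant $K$, depending only on the $f_s$, with the following property. Let $E_s\subset G$ have measure $f_s$, and let $E_s^*\subset\T$ be the arc of length $f_s$ centered at $0$. Suppose that $\delta\ge0$ and
$$\int_{E_3}1_{E_1}*1_{E_2}\ \ge\ \int_{E_3^*}1_{E_1^*}*1_{E_2^*}-\delta.$$
Then there are a nonzero character $\chi$ and arcs $I_s$ of lengths $f_s$, whose centers satisfy $c_1+c_2=c_3$, such that $\mu(E_s\triangle\chi^{-1}(I_s))\le K\sqrt\delta$ for $s=1,2,3$.
\end{known}

For an ideal $I$ and a polynomial $h$, we put $I:h=\{f: fh\in I\}$. The first assertion below is B\'ezout's Theorem, and the second is the usual form of Wiebe's Lemma \cite{wiebe}.

\begin{known}\label{wiebe}
Let $S$ be a polynomial ring in $d$ variables over a field. Let $I=(f_1,\dots,f_d)$ and $J=(g_1,\dots,g_d)$ be ideals of finite codimension, where the $f_j$ and $g_b$ are forms of positive degree. Then $\dim S/J=\prod\deg g_b$. If $f_j=\sum_b M_{jb}g_b$ with $M_{jb}\in S$, then $I:\det M=J$.
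\end{known}

The {\em leading form} of a nonzero polynomial is its homogeneous component of highest degree. For $Z\subset\F^d$, let $L(Z)$ be the span of the leading forms of the polynomials vanishing on $Z$. It is a homogeneous ideal.

\begin{lemma}\label{leading}
\begin{itemize}
\item[(i)] The codimension of $L(Z)$ is $|Z|$.
\item[(ii)] $L(Z\times\F^e)$ is generated by $L(Z)$ and the $p$th powers of the $e$ new variables. In particular, $L(\F^e)$ is generated by the $p$th powers of the variables.
\item[(iii)] If $Z=\{x\in Y:Q(x)\ne0\}$ and $Q$ has leading form $h$, then $hL(Z)\subset L(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The quotient by $L(Z)$ is the graded ring associated with the ring of functions on $Z$, filtered by degree. This gives (i). Since $x^p-x$ vanishes on $\F$, the ideal described in (ii) lies in $L(Z\times\F^e)$. Both have codimension $|Z|p^e$. For (iii), if $f$ vanishes on $Z$, then $Qf$ vanishes on $Y$.
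\end{proof}

\section{The block ideal}

In this section $n\ge2$ and $\sigma\le p$. We set $x_1=0$ and put
$$S=\F[x_2,\dots,x_n],\qquad I=(x_2^p,\dots,x_n^p),\qquad
\Delta_w=\prod_{i<j}(x_j-x_i)^{w_i+w_j-1}.$$
Put $E(t)=\prod_i(t-x_i)^{w_i}$. For $f\in S[t]$, let $[f]_j$ be the residue of $f/E$ at $t=x_j$, and let $[f]=\sum_j[f]_j$. We shall use three properties.

\begin{itemize}
\item[(R1)] If $f(t)\equiv f(x_j)$ modulo $(t-x_j)^{w_j}$, then $[t^af]_j=f(x_j)[t^a]_j$.
\item[(R2)] $[f]_j\prod_{i\ne j}(x_j-x_i)^{w_i+w_j-1}$ belongs to $S$.
\item[(R3)] $[f]$ belongs to $S$. It is zero if $\deg_tf<\sigma-1$, and it is the leading coefficient of $f$ if $\deg_tf=\sigma-1$.
\end{itemize}
Indeed, $[f]_j$ is the coefficient of $(t-x_j)^{w_j-1}$ in the expansion of $f\prod_{i\ne j}(t-x_i)^{-w_i}$ at $x_j$. Also $[f]$ is the coefficient of $t^{-1}$ in the expansion of $f/E$ at infinity.

The {\em block ideal} of $w$ is
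$$J=(g_0,\dots,g_{n-2}),\qquad g_a=[t^{p+a}].$$
For $0\le b\le n-2$, put
$$P_b(t)=\int_0^t s^b\prod_i(s-x_i)^{w_i-1}\,ds.$$
The integrand has degree at most $\sigma-2\le p-2$ in $s$, so this formal integral is defined. The polynomial $P_b$ is homogeneous of degree $\sigma-n+b+1<p$. Its derivative is divisible by $(t-x_j)^{w_j-1}$. Hence
\begin{equation}\label{congruence}
P_b(t)\equiv P_b(x_j)\quad\mbox{and}\quad t^p\equiv x_j^p
\pmod{(t-x_j)^{w_j}}.
\end{equation}

\begin{proposition}\label{block}
The ideal $J$ is generated by forms $\gamma_0,\dots,\gamma_{n-2}$, with $\deg\gamma_b=\kappa+n-1-b$, such that
\begin{equation}\label{frobenius}
x_j^p=\sum_bP_b(x_j)\gamma_b\qquad(1\le j\le n).
\end{equation}
Moreover $I:\Delta_w=J$ and $\dim S/J=\prod_{j=1}^{n-1}(\kappa+j)$.
\end{proposition}

\begin{proof}
Consider the square matrices $N_{aj}=[t^a]_j$ and $M_{jb}=P_b(x_j)$, where $0\le a,b\le n-2$ and $2\le j\le n$. By (R1) and (\ref{congruence}), and since $x_1=P_b(x_1)=0$,
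$$g_a=\sum_jN_{aj}x_j^p,\qquad (NM)_{ab}=[t^aP_b].$$
By (R3), the matrix $U=NM$ has entries in $S$. They are zero for $a+b<n-2$, and are nonzero constants for $a+b=n-2$. Therefore $U$ is invertible over $S$, and $\det M\ne0$.

Put $\gamma=U^{-1}g$. The $\gamma_b$ generate $J$, and $M\gamma=N^{-1}g$, which is (\ref{frobenius}). By Cramer's rule, they are homogeneous of the stated degrees. Since $I\subset J$, Theorem \ref{wiebe} gives the codimension of $J$ and the equality $I:\det M=J$.

The substitution $s=x_i+u(x_j-x_i)$ in the integral shows that $P_b(x_j)-P_b(x_i)$ is divisible by $(x_j-x_i)^{w_i+w_j-1}$. Hence $\Delta_w$ divides $\det M$. Both have degree $(n-1)\sigma-\binom n2$, so they differ by a nonzero constant factor.
\end{proof}

\begin{corollary}\label{excess}
Let $Z\subset\F^{n-1}$ be the set of solutions with $x_1=0$ of a $w$--system $\cF$. Then
$$L(Z)\subset J\qquad\mbox{and}\qquad\eps(\cF)=\dim J/L(Z)\ge0.$$
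\end{corollary}

\begin{proof}
The set $Z$ consists of the points where $\prod_{i<j}\prod_{c\in F_{ji}}(x_j-x_i-c)$ does not vanish. This polynomial has leading form $\Delta_w$. Apply Lemma \ref{leading} and Proposition \ref{block}.
\end{proof}

\section{Transfer Lemmas}

The first lemma relates the block ideal of a system to that of a triangle. Let $n\ge4$ and $T=\{1,2,3\}$. Put
$$\sigma_T=w_1+w_2+w_3,\qquad \tau=p-\sigma_T+1,\qquad S_T=\F[x_2,x_3].$$
From now on, $P_0,P_1,\gamma_0,\gamma_1$ are the polynomials of Section 3 {\em for the weights $(w_1,w_2,w_3)$}, and $J_T=(\gamma_0,\gamma_1)\subset S_T$. Thus
$$\deg\gamma_1=\tau,\qquad\deg\gamma_0=\tau+1.$$
The brackets and the $g_a$ still refer to the full sequence $w$. Put
$$D=\prod_{i<j,\ j\ge4}(x_j-x_i)^{w_i+w_j-1},\qquad
v=\prod_{l\ge4}x_l^{\sigma_T+2w_l-3}\prod_{4\le i<j}(x_j-x_i)^{w_i+w_j-1}.$$
A bar denotes the substitution $x_2=x_3=0$.

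\begin{lemma}\label{residue}
There are $c_{ab}\in S$, for $a,b\in\{0,1\}$, and nonzero $\alpha,\beta\in\F$ such that
$$Dg_a\equiv c_{a0}\gamma_0+c_{a1}\gamma_1\pmod{(x_4^p,\dots,x_n^p)}$$
and
$$\overline{c_{01}}=\alpha v,\qquad\overline{c_{10}}=\beta v,\qquad\overline{c_{11}}=0.$$
\end{lemma}

\begin{proof}
We have $g_a=\sum_j[t^a]_jx_j^p$. For $j\le3$, use (\ref{frobenius}) and (\ref{congruence}) for the triangle, together with (R1). This gives
$$g_a=r_{a0}\gamma_0+r_{a1}\gamma_1+\sum_{l\ge4}[t^a]_lx_l^p,$$
where
\begin{equation}\label{rab}
r_{ab}=\sum_{j\le3}[t^aP_b]_j=[t^aP_b]-\sum_{l\ge4}[t^aP_b]_l.
\end{equation}
By (R2), $D[f]_l\in S$ for all $f\in S[t]$ and all $l\ge4$. Hence $c_{ab}=Dr_{ab}$ belongs to $S$, and the congruence holds.

The terms on the right of (\ref{rab}) are coefficients of expansions at $\infty,x_4,\dots,x_n$. These expansions have coefficients in $S[1/D]$, and commute with the substitution $x_2=x_3=0$. After this substitution, the only other possible pole of $t^aP_b/E$ is $0$. Now
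$$\overline{P_b}=\frac{t^{\sigma_T-2+b}}{\sigma_T-2+b},\qquad
\overline E=t^{\sigma_T}E_1(t),\qquad E_1(t)=\prod_{l\ge4}(t-x_l)^{w_l}.$$
It follows that
$$\overline{r_{ab}}=\frac1{\sigma_T-2+b}\ \mathop{\rm Res}_{t=0}\frac{t^{a+b-2}}{E_1(t)}.$$
This is zero for $a+b=2$. For $a+b=1$, it is a nonzero constant times $1/E_1(0)$. Finally $\overline D/E_1(0)=\pm v$.
\end{proof}

The second lemma passes from primes to connected groups. Let $w_1,\dots,w_n$ be positive real numbers with $\sigma=\sum w_i\le1$. A {\em $w$--system on $G$} is a family of Borel sets $F_{ij}=-F_{ji}$ with $\mu(F_{ij})=w_i+w_j$. We write $\nu(\cF)$ for the measure of its set of solutions in $G^n$, and put
$$\eps(\cF)=\nu(\cF)-(1-\sigma)^{n-1}.$$

\begin{lemma}\label{connected}
Let $\cF$ be a $w$--system on $G$. Along some sequence of primes $p\to\infty$, there are systems $\cF^{(p)}$ on $\mathbb Z/p\mathbb Z$, with weights $\lfloor w_ip\rfloor$, such that
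$$p^{1-n}\eps(\cF^{(p)})\to\eps(\cF),\qquad
p^{-2}\eps(\cF^{(p)}_T)\to\eps(\cF_T)\quad\mbox{for every triangle }T.$$
\end{lemma}

\begin{proof}
Changing one set $F_{ij}$, $i<j$, on a set of density $\eta$ changes the density of solutions of the system, and of each triangle, by at most $\eta$. This holds both in $G$ and in a finite group.

The characters span a dense subspace of $L^2(G)$. Hence each $F_{ij}$ can be approximated in measure by a finite Boolean combination of inverse images of arcs under characters. The dual of $G$ is torsion-free, so the characters used generate a free abelian group. A basis of this group defines a surjective homomorphism $G\to\T^d$. The approximating sets are inverse images of Jordan measurable sets $F'_{ij}\subset\T^d$.

Let $H_p$ be the subgroup of $\T^d$ generated by $(1,q,\dots,q^{d-1})/p$, where $q=\lfloor\log p\rfloor$. Any fixed nonzero character of $\T^d$ is nonzero on $H_p$ for large $p$. Thus $H_p^n$ becomes equidistributed in $(\T^d)^n$. The solution sets defined by the $F'_{ij}$ are Jordan measurable. So the densities of the sets $F'_{ij}\cap H_p$, and of their solution sets, converge to the corresponding measures.

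Let the approximation error tend to zero, taking $p$ large enough at each step. Finally, alter $o(p)$ elements of each set to obtain the required cardinalities.
\end{proof}

\section{The Triangle Theorem}

\begin{theorem}\label{triangle}
Let $n\ge4$, let $T$ be a set of three indices, and put $m=\max_{l\notin T}w_l$.
\begin{itemize}
\item[(i)] If $\cF$ is a $w$--system on $\F$ and $m\le\kappa+2$, then
$$\eps(\cF)\ge\eps(\cF_T)\prod_{j=1}^{n-3}(\kappa+2-m+j).$$
\item[(ii)] If $\cF$ is a $w$--system on $G$ and $\sigma+m\le1$, then
$$\eps(\cF)\ge(1-\sigma-m)^{n-3}\,\eps(\cF_T)\ge0.$$
\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) follows from (i) and Corollary \ref{excess}, by Lemma \ref{connected}.

To prove (i), we may take $T=\{1,2,3\}$. We keep the notation of Section 4. Let $Z$ and $Z_T$ be the sets of solutions with $x_1=0$ of $\cF$ and $\cF_T$. Put
$$H=J_T/L(Z_T),\qquad R=\F[x_4,\dots,x_n]/(x_4^p,\dots,x_n^p).$$
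By Corollary \ref{excess}, $H$ is a graded $S_T$--module of dimension $\eps(\cF_T)$. Tensor products are over $\F$. By Lemma \ref{leading}(ii),
$$S/L(Z_T\times\F^{n-3})=(S_T/L(Z_T))\otimes R\ \supset\ H\otimes R.$$
For $f\in S$, let $\Phi(f)$ be the class of $Df$ in this quotient ring.

\medskip
{\bf Claim 1.} $\Phi$ vanishes on $L(Z)$.

The set $Z$ consists of the points of $Z_T\times\F^{n-3}$ where
$$\prod_{i<j,\ j\ge4}\ \prod_{c\in F_{ji}}(x_j-x_i-c)$$
does not vanish. This polynomial has leading form $D$, so Lemma \ref{leading}(iii) applies.

\medskip
{\bf Claim 2.} $\dim\Phi(J)\ge\dim H\cdot\dim vR$.

Let $H'$ be the submodule of $H$ generated by $\gamma_1$. Then $\gamma_0$ generates $H/H'$. Choose graded subspaces $V_0,V_1\subset S_T$ and a subspace $W\subset\F[x_4,\dots,x_n]$ such that the multiplications
$$V_0\xrightarrow{\ \gamma_1\ }H',\qquad
V_1\xrightarrow{\ \gamma_0\ }H/H',\qquad
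W\xrightarrow{\ v\ }vR$$
are bijective. Take $f_0\in V_0\otimes W$ and $f_1\in V_1\otimes W$, not both zero. It is enough to show that $\Phi(f_0g_0+f_1g_1)\ne0$.

Grade everything by the degree in $x_2,x_3$ alone. Let $\ell$ be the component of $c_{11}$ of degree $1$. By Lemma \ref{residue},
\begin{align*}
\Phi(g_0)&=\alpha v\gamma_1+(\mbox{terms of degree}>\tau),\\
\Phi(g_1)&=\beta v\gamma_0+\ell\gamma_1+(\mbox{terms of degree}>\tau+1).
\end{align*}
Let $d$ be the least integer for which the component $f_0'$ of $f_0$ of degree $d-\tau$ and the component $f_1'$ of $f_1$ of degree $d-\tau-1$ are not both zero. The component of degree $d$ of $\Phi(f_0g_0+f_1g_1)$ is
$$\alpha vf_0'\gamma_1+\beta vf_1'\gamma_0+\ell f_1'\gamma_1\ \in\ H\otimes R.$$
If $f_1'\ne0$, its image in $(H/H')\otimes R$ is $\beta vf_1'\gamma_0$, which is nonzero by the choice of $V_1$ and $W$. If $f_1'=0$, it equals $\alpha vf_0'\gamma_1$, which is nonzero by the choice of $V_0$ and $W$.

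\medskip
{\bf Claim 3.} $\dim vR\ge\prod_{j=1}^{n-3}(\kappa+2-m+j)$.

Consider the $n-2$ weights $w'=(\sigma_T+m-2,w_4,\dots,w_n)$, with variables $0,x_4,\dots,x_n$. Their sum is $p-(\kappa+2-m)\le p$. For $l\ge4$ we have
$$\sigma_T+2w_l-3\le(\sigma_T+m-2)+w_l-1.$$
Hence $v$ divides $\Delta_{w'}$, and $\dim vR\ge\dim\Delta_{w'}R$. The last dimension is the codimension of $(x_4^p,\dots,x_n^p):\Delta_{w'}$. Proposition \ref{block} gives its value.

\medskip
By Corollary \ref{excess} and Claim 1, $\eps(\cF)=\dim J/L(Z)\ge\dim\Phi(J)$. Claims 2 and 3 complete the proof.
\end{proof}

\section{The Structure Theory}

We begin with the critical triangles.

\begin{lemma}\label{three}
Let $\cF$ be a critical system on $\F$ with three weights $w_1,w_2,w_3\ge2$, whose sum is less than $p$. Then $F_{12}$ and $F_{23}$ are arithmetic progressions with a common difference. Moreover these two sets and the weights determine $F_{13}$.
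\end{lemma}

\begin{proof}
Let $A,B,C$ be the complements of $F_{12},F_{23},F_{13}$, and put $\tau=\kappa+1\ge2$. Then
$$|A|=\tau+w_3,\qquad|B|=\tau+w_1,\qquad|C|=\tau+w_2.$$
In particular $|A|+|B|-\tau=p+1-w_2<p$ and $|A|+|B|+|C|=p+2\tau+1$. For $t\in\{\tau,\tau+1\}$, Theorem \ref{pollard} gives
$$\nu(\cF)=\sum_{x\in C}r(x)\ \ge\ \sum_{x\in\F}\min(r(x),t)-t(p-|C|)\ \ge\ t(2\tau+1-t)=\tau(\tau+1).$$
Since $\cF$ is critical, both inequalities are equalities.

The first equality means that $r\le t$ on $C$ and $r\ge t$ outside $C$. Using both values of $t$, we get $C=\{x:r(x)\le\tau\}$. The second equality, for $t=\tau$, allows us to apply Theorem \ref{noos}. Thus $A$ and $B$ are arithmetic progressions with a common difference, and so are their complements.
\end{proof}

\begin{theorem}\label{structure}
Let $\cF$ be a $w$--system on $\F$, where $n\ge4$ and $2\le w_i\le\kappa+2$ for all $i$. Put $m=\max w_i$. Then either $\cF$ is a block system, or
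$$\eps(\cF)\ge\prod_{j=1}^{n-3}(\kappa+2-m+j).$$
In particular, $\cF$ is critical if and only if it is a block system.
\end{theorem}

\begin{proof}
Suppose that the inequality fails. The excess of a triangle is a nonnegative integer, so every triangle is critical by Theorem \ref{triangle}. By Lemma \ref{three}, for all distinct $i,j,k$, the sets $F_{ij}$ and $F_{jk}$ are progressions with a common difference. Their sizes lie between $3$ and $p-2$, and such a progression determines its difference up to sign. Hence all the $F_{ij}$ have the same difference $d$.

Choose a progression $B_1$ with difference $d$ and size $w_1$. For $j>1$, choose the progression $B_j$ with difference $d$ and size $w_j$ such that $F_{1j}=B_j-B_1$. Let $i,j>1$ be distinct. On the indices $i,1,j$, both $\cF$ and the block system of the $B$'s are critical, and they agree on the pairs $(i,1)$ and $(1,j)$. By Lemma \ref{three}, $F_{ij}=B_j-B_i$.
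\end{proof}

\begin{corollary}\label{cayley}
Let $k\ge1$, $n\ge4$ and $(n+1)(k+1)\le p+2$. A $2k$--regular Cayley graph on $\F$ has at least
$$\frac p{p-nk}\binom{p-nk}{n}$$
independent sets of size $n$. Equality holds if and only if its connection set is $\{\pm d,\pm2d,\dots,\pm kd\}$ for some $d\ne0$.
\end{corollary}

\begin{proof}
Take $w_i=k+1$, and let every $F_{ij}$ be the connection set together with $0$. The number of independent sets of size $n$ is $p\,\nu(\cF)/n!$. Apply Corollary \ref{excess} and Theorem \ref{structure}, noting that a symmetric progression of odd size less than $p$ is centered at $0$.
\end{proof}

We now turn to connected groups.

\begin{theorem}\label{stability}
Let $n\ge4$, and let $w_1,\dots,w_n$ be positive real numbers with $\sigma+\max w_i<1$. There is a constant $K$, depending only on $w$, with the following property. For every $G$ and every $w$--system $\cF$ on $G$, there are a nonzero character $\chi$ and arcs $B_i\subset\T$ of lengths $w_i$ such that
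$$\mu\big(F_{ij}\triangle\chi^{-1}(B_j-B_i)\big)\le K\sqrt{\eps(\cF)}\qquad(i\ne j).$$
In particular, $\nu(\cF)=(1-\sigma)^{n-1}$ if and only if $F_{ij}=\chi^{-1}(B_j-B_i)$ up to null sets, for some such $\chi$ and $B_i$.
\end{theorem}

\begin{proof}
Implied constants depend only on $w$. Put $\eps=\eps(\cF)$. By enlarging $K$, we may assume that $\eps$ is small in terms of $w$. Counting cyclic orders and gaps shows that the systems $\chi^{-1}(B_j-B_i)$ have excess zero.

By Theorem \ref{triangle}, $\eps(\cF_T)=O(\eps)$ for every triangle $T=\{i,j,k\}$. Let $f_1,f_2,f_3$ be the measures of $F_{ij},F_{jk},F_{ik}$. They satisfy the hypotheses of Theorem \ref{ci}. Inclusion and exclusion give
$$\nu(\cF_T)=1-(f_1+f_2+f_3)+(f_1f_2+f_2f_3+f_1f_3)-\int_{F_{ik}}1_{F_{ij}}*1_{F_{jk}}.$$
The centered arcs of these lengths form a block system on $\T$. Therefore Theorem \ref{ci} applies with $\delta=\eps(\cF_T)$. We obtain a nonzero character $\chi_T$ and centers satisfying
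\begin{equation}\label{centers}
c^T_{ij}+c^T_{jk}=c^T_{ik},\qquad c^T_{ji}=-c^T_{ij}.
\end{equation}
Each $F_{ij}$ with $i,j\in T$ is within $O(\sqrt\eps)$ of the inverse image under $\chi_T$ of the arc of length $w_i+w_j$ centered at $c^T_{ij}$.

Let us compare these characters. Let $\chi,\psi$ be nonzero characters, and let $I,I'$ be arcs of length $f\in(0,1)$. The Fourier coefficient of $\chi^{-1}(I)$ at $\chi$ has modulus $\sin(\pi f)/\pi$. That of $\psi^{-1}(I')$ at $\chi$ is zero unless $\chi=q\psi$ for an integer $q\ne0$, and then has modulus $|\sin(\pi qf)|/(\pi|q|)$. Since
$$\sup_{|q|\ge2}\frac{|\sin(\pi qf)|}{|q|}<\sin(\pi f),$$
the measure of $\chi^{-1}(I)\triangle\psi^{-1}(I')$ has a positive lower bound depending only on $f$, unless $\chi=\pm\psi$.

As $\eps$ is small, triangles sharing two indices have the same character up to sign. Any two triangles are joined by a chain of such triangles. After reflecting arcs where necessary, we may assume that all the $\chi_T$ equal one character $\chi$. The centers $c^T_{ij}$ for different $T$ then differ by $O(\sqrt\eps)$.

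Put $b_1=0$. For $j>1$, put $b_j=c^T_{1j}$, where $T$ is any triangle containing $1$ and $j$. Applying (\ref{centers}) to $\{i,1,j\}$ gives $c^T_{ij}=b_j-b_i+O(\sqrt\eps)$. It remains to take for $B_i$ the arc of length $w_i$ centered at $b_i$.
\end{proof}

The exponent $1/2$ cannot be improved. Start from a block system on $\T$ and translate $F_{12}$ by a small $\theta$. The density of solutions of the other conditions, given $x_1-x_2$, is a Lipschitz function of $x_1-x_2$. Hence $\nu$ has a Lipschitz derivative in $\theta$. It is minimal at $\theta=0$, so the excess is $O(\theta^2)$. On the other hand, the centers violate (\ref{centers}) by $\theta$. Thus the distance to every system $\chi^{-1}(B_j-B_i)$ is at least a constant times $|\theta|$.

\end{document}
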